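\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\mathop{\mathrm{osc}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\gap}{\par\vspace{.1in}\noindent}
\begin{document}
\title{The theorems of Looman--Menchoff and Tolstov\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A locally integrable function of $n$ variables whose second partial
derivatives exist everywhere and satisfy Laplace's equation is harmonic.
The Looman--Menchoff theorem holds for every first order elliptic system
in $\R^n$.

2020 MSC 31B05, 35J46, 30G35. Keywords: harmonic functions, elliptic
systems, partial derivatives.
\end{abstract}

In 1940, Saks asked in the Scottish Book \cite[Problem 184]{SB} whether a
subharmonic function must satisfy $u_{xx}+u_{yy}\geq0$ when these two
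derivatives are only known to exist at every point. Eremenko \cite{E} proved
that it must. He also noticed that his pointwise theorem fails in three or more
dimensions, where the coordinate axes are polar. We consider the converse
question.
\gap
{\em A function has partial derivatives at every point, and they satisfy an
elliptic equation. Is this function a solution in the usual sense?}
\gap
In the plane much is known. For the Cauchy--Riemann equations the answer is
yes if the function is continuous (Looman and Menchoff, see
\cite[Ch.~VI]{Sa}), or just bounded (Montel and Tolstov, see \cite{GM}).
For Laplace's equation and continuous functions, it follows from the maximum
principle in any dimension. Tolstov \cite{T} proved it for bounded functions
of two variables; see also \cite{R}, and \cite{Te} for integrable functions of
two variables.

The classical proofs use the fact that the horizontal and vertical lines
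through two points bound a rectangle. In space such lines usually miss each
other, and Remark~1 below shows that Green's formula, on which the
Looman--Menchoff theorem rests, is lost. For $n\geq3$ the following theorems
appear to be new even for bounded $u$ in Theorem~1, and for continuous
solutions of the Cauchy--Fueter system in Theorem~2.

Throughout, $D$ is a region in $\R^n$, $n\geq2$, and
$\partial_i=\partial/\partial x_i$. A derivative that exists is understood to
be finite.
\gap
{\bf Theorem 1.}
{\em Let $u:D\to\R$ have derivatives $\partial_1^2u,\ldots,\partial_n^2u$ at
every point, and let their sum be zero almost everywhere. Then $u$ is harmonic
in each of the following cases:

{\rm(a)} $|u|^p$ is locally integrable for some $p>1$;

{\rm(b)} the mixed derivatives $\partial_i\partial_ju$ also exist everywhere,
and $|u|^p$ is locally integrable for some $p>n/(n+1)$.}
\gap
The number $1$ in (a) cannot be lowered, and neither can $n/(n+1)$ in (b)
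when $n\geq3$. This is shown by the functions
$$x_1x_2|x|^{-n-2}\quad\mbox{and}\quad x_1x_2x_3|x|^{-n-4},$$
defined as $0$ at the origin. Both vanish on the axes, and so does the gradient
of the second.

Let $A_1,\ldots,A_n$ be continuous real $N'\times N$ matrix functions in $D$.
The operator $L=\sum A_i(x)\partial_i$ is called {\em elliptic} if
$\sum\xi_iA_i(x)$ is injective for all $x\in D$ and
$\xi\in\R^n\setminus\{0\}$.
\gap
{\bf Theorem 2.}
{\em Let $L$ be elliptic, and let $u:D\to\R^N$ be a locally bounded function
whose first partial derivatives exist at every point. If $Lu$, computed
pointwise, belongs to $L^\infty_{\mathrm{loc}}$, then $u$ is continuous and
belongs to $W^{1,q}_{\mathrm{loc}}$ for all $q<\infty$. In particular, if the
$A_i$ are constant and $Lu=0$ almost everywhere, then $u$ is real analytic.}
\gap
As in the classical proofs, Baire's theorem gives uniform estimates on the
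coordinate lines through a portion of the singular set. We then rescale and
pass to a limit, as is done in \cite{E} and in much of regularity theory,
for example \cite{Si}. The limit function is exactly constant on these lines.
Since it is analytic, this confines its singularities to an analytic
manifold, where they can be removed.

We denote by $e_1,\ldots,e_n$ the standard basis, and put
$$X(x)=\bigcup_{i=1}^n(x+\R e_i),\qquad X(K)=\bigcup_{x\in K}X(x).$$
Cubes are open and have edges parallel to the axes. Sets $K_j$ converge to a
closed set $K'$ if $\dist(\cdot,K_j)\to\dist(\cdot,K')$ locally uniformly.

Two standard estimates will be used. If $v$ is harmonic in the ball $B(y,r)$
and $q>0$, then \cite[Section 9, Lemma 2]{FS}
\begin{equation}\label{mean}
|v(y)|^q\leq Cr^{-n}\int_{B(y,r)}|v|^q.
\end{equation}
If $L$ is elliptic, $1<q<\infty$, and $v\in W^{1,q}(B(y,r))$, then the
Calder\'on--Zygmund inequality gives
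\begin{equation}\label{cz}
\|\nabla v\|_{L^q(B(y,r/2))}\leq
C\left(\|Lv\|_{L^q(B(y,r))}+r^{-1}\|v\|_{L^q(B(y,r))}\right),
\end{equation}
uniformly for balls in a compact subset of $D$.

By $L_0$ we mean either the Laplacian or a first order elliptic operator with
constant coefficients. Solutions of $L_0v=0$ are analytic. Solutions in $\R^n$
of at most linear growth are affine. Bounded solutions extend across smooth
submanifolds of codimension at least $2$.

The first lemma is classical; for two variables it is in \cite{Sie}.
\gap
{\bf Lemma 1.}
{\em Let $f$ be continuous in each variable separately in an open set. If
$f\leq0$ on a dense subset, then $f\leq0$ everywhere.}
\gap
{\em Proof.} We use induction on the number of variables, and work in a cube.
Suppose that $f(a,b)>\epsilon>0$, where $b$ is the last coordinate. By the
induction hypothesis, $f(\cdot,b)>\epsilon$ in some ball. By Baire's theorem
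there are $\delta>0$ and a smaller ball $U$ such that the points $x$ with
$f(x,t)\geq\epsilon$ for all $|t-b|<\delta$ are dense in $U$. Using the
induction hypothesis again, we get $f\geq\epsilon$ in
$U\times(b-\delta,b+\delta)$, a contradiction.
\gap
The next lemma concerns the following situation:
\begin{equation}\label{exact}
\begin{array}{c}
K\subset\R^n\mbox{ is closed},\quad L_0v=0\mbox{ in }\R^n\setminus K,\\[2pt]
v\mbox{ is constant on }X(x)\setminus K\mbox{ for each }x\in K.
\end{array}
\end{equation}
We say that $K$ is {\em small} at a point if, in some ball about this point,
$K$ lies in the zero set of an analytic function $F\not\equiv0$. Let $G$ be the
set of points at which $K$ is small and near which $v$ extends to a solution.
Then $G$ is open and $K\cap G$ has measure zero. So $v$ has a unique extension
to $G$, which we also call $v$. Put $S=\R^n\setminus G\subset K$.
\gap
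{\bf Lemma 2.}
{\em Assume {\rm(\ref{exact})}. Let $G_0$ be a component of $G$, and fix $i$.
Suppose that some analytic function $\Phi\not\equiv0$ in $G_0$ vanishes on
$(G_0\setminus K)\cap(K+\R e_i)$. Then either $G_0+\R e_i=G_0$, or there are an
open set $U$ meeting $S$ and a closed analytic submanifold $\Gamma$ of $U$, of
codimension at least $2$, such that

{\rm(i)} $S\cap U\subset\Gamma$, and $v$ is unbounded near every point of
$S\cap U$;

{\rm(ii)} if $\Gamma'$ is a connected open subset of $\Gamma$ that meets $S$,
then every analytic function on $\Gamma'$ vanishing on $S\cap\Gamma'$ is zero.}
\gap
{\em Proof.} If $G_0+\R e_i\neq G_0$, there are $x\in\partial G_0\subset S$ and
$\tau\in\R$ with $x+\tau e_i\in G_0$. Near $x+\tau e_i$, the set $K$ lies in
the zero set of an analytic function $F_1\not\equiv0$. Therefore
$$F(z)=F_1(z+\tau e_i)\,\Phi(z+\tau e_i)\not\equiv0$$
vanishes on $K$ in a ball $U_0$ about $x$. Thus $K$ is small at all points of
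$U_0$, and $S\cap U_0$ consists of the points near which $v$ does not extend.

Among all open sets $U\subset U_0$ meeting $S$, and all closed analytic
submanifolds $\Gamma$ of $U$ containing $S\cap U$, choose a pair with
$\dim\Gamma$ least. Suppose that (ii) fails for a function $h$. Take a point of
$S\cap\Gamma'$ where the order of vanishing $k\geq1$ of $h$ is least. In a
chart about this point all derivatives of $h$ of order $k-1$ vanish on $S$,
and one of them has non-zero gradient at the point. Its zero set is locally a
manifold of smaller dimension containing $S$. This contradiction proves (ii).
Applying (ii) to $F$ we see that $\dim\Gamma<n$.

Suppose that $\dim\Gamma=n-1$. Take $x_1\in S\cap U$ and a vector $e_j$ which
is not tangent to $\Gamma$ at $x_1$. For $z$ in a small connected neighborhood
$\Gamma'$ of $x_1$ in $\Gamma$, and small $t,t'\neq0$, the expression
$$F(z+te_j)\,F(z+t'e_j)\,\bigl(v(z+te_j)-v(z+t'e_j)\bigr)$$
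is analytic in $z$. It vanishes for $z\in S$ by (\ref{exact}), and so for all
$z\in\Gamma'$ by (ii). The first two factors are different from zero for a
dense set of $(z,t,t')$. So $v(z+te_j)$ does not depend on $t\neq 0$, and $v$
extends to a solution near $x_1$, a contradiction.

Thus the codimension is at least $2$. Such a manifold is removable for bounded
solutions, which gives (i).
\gap
{\bf Lemma 3.}
{\em Let $K$ be a relatively closed subset of a cube $Q$. Let $u$ be harmonic
in $Q\setminus K$, with $\int_{Q\setminus K}|u|^p<\infty$. Suppose that either

{\rm(a)} $p>1$, and $u$ is bounded on $X(K)\cap(Q\setminus K)$, or

{\rm(b)} $p>n/(n+1)$, and both $u$ and $\nabla u$ are bounded on this set.

\noindent
Then every point of $Q$ has a neighborhood $B$ such that $u$ is bounded on
$B\setminus K$.}
\gap
{\em Proof. Step 1. Rescaling.} Suppose that $u$ is unbounded near the center
of a ball $B$ with $\overline B\subset Q$. Fix $q<p$ such that $q>1$ in case
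(a) and $q>n/(n+1)$ in case (b). Put $\rho=\dist(\cdot,K)$ and
$d=\dist(\cdot,\partial B)$. Let $f=d^n|u|^q$ in $B\setminus K$, and $f=0$
elsewhere.

For each $j$, the function $f_j=(f-j)^+$ is a non-zero element of $L^{p/q}$.
The Hardy--Littlewood maximal operator $\mathcal M$ is bounded on this space.
Hence there is a point $y_j$ with $f_j(y_j)>0$ and
$\mathcal Mf_j(y_j)\leq Cf_j(y_j)$, where $C\geq1$ does not depend on $j$. Then
$$f(y_j)>j,\qquad\mathcal Mf(y_j)\leq j+Cf_j(y_j)\leq Cf(y_j).$$
Put $r_j=\rho(y_j)$ and $d_j=d(y_j)$. By (\ref{mean}) we have
$f(y_j)\leq C\max(1,d_j/r_j)^n$. Therefore $d_j/r_j\to\infty$, $r_j\to0$ and
$|u(y_j)|\to\infty$. Define
$$v_j(z)=\frac{u(y_j+r_jz)}{u(y_j)},\qquad K_j=\frac{K-y_j}{r_j}.$$
The estimate of $\mathcal Mf(y_j)$ gives
$\int_{B(0,R)\setminus K_j}|v_j|^q\leq CR^n$ for $R\leq d_j/(2r_j)$. Passing to
a subsequence, and using (\ref{mean}), we may assume that $K_j\to K'$, where
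$\dist(0,K')=1$, and that $v_j\to v$ locally uniformly outside $K'$. The
harmonic function $v$ satisfies
\begin{equation}\label{limit}
v(0)=1,\qquad\int_{B(0,R)\setminus K'}|v|^q\leq CR^n\quad\mbox{for all }R>0,
\end{equation}
and
\begin{equation}\label{zero}
\Psi=0\quad\mbox{on}\quad X(K')\setminus K',
\end{equation}
where $\Psi=|v|$ in case (a), and $\Psi=|v|+|\nabla v|$ in case (b).

It is enough to show that $K'$ has measure zero and $v$ extends harmonically to
$\R^n$. Indeed, then $v$ is bounded by (\ref{mean}) and (\ref{limit}), so
$v\equiv1$. This contradicts (\ref{zero}), because $X(K')$ meets $B(0,1)$.
\gap
{\em Step 2. The Lemma holds if $K$ is a smooth submanifold of codimension
$m\geq2$.} In this case $K'$ is an affine subspace. Choose orthogonal
coordinates $(x,w)\in\R^{n-m}\times\R^m$ in which $K'=\{w=0\}$. Let
$\varepsilon_i$ be the projection of $e_i$ to $\R^m$. These vectors span
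$\R^m$, and by (\ref{zero}),
$$\Psi(x,t\varepsilon_i)=0\quad\mbox{for all }x,\mbox{ whenever }
t\varepsilon_i\neq0.$$
Consider the convolutions $V=v*\phi$ in the variable $x$, with
$\phi\in C_0^\infty(\R^{n-m})$; if $m=n$, let $V=v$. The estimates that follow
are for $0<|w|<1$, and are locally uniform in $x$.

For $|w|=s$, cover a bounded part of $\R^{n-m}\times\{w\}$ by $O(s^{m-n})$
balls of radius $s/4$ centered on it, whose doubles have bounded overlap. Let
$I_k$ be the integrals of $|v|^q$ over these doubles. Then $\sum I_k\leq C$,
and (\ref{mean}) gives
$$|V(x,w)|\leq Cs^{n-m-n/q}\sum I_k^{1/q}.$$
This is $O(s^{n-m-n/q})$ if $q\leq1$, and $O(s^{-m/q})$ if $q>1$, by
H\"older's inequality. So there is a non-integer $a>0$, with $a<m$ in case (a)
and $a<m+1$ in case (b), such that
\begin{equation}\label{growth}
V=O(|w|^{-a})\quad\mbox{for every }\phi.
\end{equation}

We claim that (\ref{growth}) implies $V=O(1+|w|^{1-a})$. Fix $x$. Since
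$\Delta_wV=-v*\Delta\phi$, we have $\Delta_wV=O(|w|^{-a})$. Therefore
$V(x,\cdot)=H+Z$, where $H$ is harmonic in the punctured unit ball and
\begin{equation}\label{rem}
Z=O(|w|^{2-a}),\qquad\nabla Z=O(|w|^{1-a}),\qquad w\to0.
\end{equation}
We recall the usual construction of $Z$. For $s=1,1/2,1/4,\ldots$, convolve the
restriction of $\Delta_wV$ to $\{s/2<|w|<s\}$ with the fundamental solution.
(For $m=2$ use $(2\pi)^{-1}\log(|w|/s)$, and count this function as homogeneous
of degree $0$.) Expand the result in homogeneous harmonic functions in $|w|>2s$
and in $|w|<s/4$. Subtract from it the terms of degree greater than $2-a$ in
the first expansion, and those of degree less than $2-a$ in the second. As $a$
is not an integer, what remains is at most
$C|w|^{2-a}\min(|w|/s,s/|w|)^\delta$ in modulus, with $\delta>0$. The sum over
$s$ is $Z$, and the bound for $\nabla Z$ follows from the interior gradient
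estimate.

Since $H=O(|w|^{-a})$, it is the sum of a function harmonic in the whole ball
and of terms
$$P_k(w)|w|^{2-m-2k},\qquad m-2+k<a,$$
where $P_k$ is a homogeneous polynomial of degree $k$. (For $m=2$, $k=0$ the
term is $P_0\log|w|$.) Here $k\leq1$ in case (a), and $k\leq2$ in case (b). The
only one of these terms that may fail to be $O(|w|^{1-a})$ is the leading one,
with $m-2+k=\lfloor a\rfloor$. On the lines $\R\varepsilon_i$ we have $H=-Z$,
and in case (b) also $\nabla H=-\nabla Z$. So (\ref{rem}) shows that the
leading term satisfies $P_k(\varepsilon_i)=0$ whenever $\varepsilon_i\neq0$,
and in case (b) also $\nabla P_k(\varepsilon_i)=0$. As the $\varepsilon_i$ span
$\R^m$, the first condition gives $P_k=0$ if $k\leq1$, and the second gives
$P_k=0$ if $k=2$. This proves the claim.

Using the claim finitely many times, we find that every $V$ is locally bounded,
and so extends harmonically to $\R^n$. Let $\phi$ run through an approximate
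identity. By (\ref{mean}) the corresponding functions $V$ have a common local
bound $C|w|^{-n/q}$. A small positive power of this bound is locally
integrable, so by (\ref{mean}) they are locally uniformly bounded. Thus $v$
extends harmonically to $\R^n$, as required.
\gap
{\em Step 3. The general case.} The pair $K',v$ satisfies (\ref{exact}). Let
$G$ and $S$ be the corresponding sets, and let $G_0$ be the component of $G$
containing $0$. We first notice that
\begin{equation}\label{zero2}
\Psi=0\quad\mbox{on}\quad X(K')\cap G.
\end{equation}
Otherwise, by (\ref{zero}), we would have $\Psi>0$ in a cube contained in $G$
and meeting $K'$. Within this cube, (\ref{zero}) gives $X(z)\subset K'$ for
every $z\in K'$. So the whole cube lies in $K'$, which is impossible.

We apply Lemma 2 with $\Phi=v$. Suppose that the second alternative holds for
some $i$. By (ii), a vector $e_j$ which is tangent to $\Gamma$ at all points of
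$S\cap\Gamma'\neq\emptyset$ is tangent at all points of $\Gamma'$. So,
shrinking $U$ at most $n$ times, we may assume that each $e_j$ is either
everywhere or nowhere tangent to $\Gamma$. Take $x_1\in S\cap U$. If $e_j$ is
everywhere tangent, then $z+te_j\in\Gamma$ for $z\in\Gamma$ near $x_1$ and
small $t$. If it is nowhere tangent, then $z+te_j\in U\setminus\Gamma\subset G$
for such $z$ and small $t\neq0$. In the latter case $\Psi(z+te_j)=0$ for
$z\in S$ by (\ref{zero2}). By (ii), applied to $v$ and in case (b) to its first
derivatives, the same is true for all $z\in\Gamma$ near $x_1$.

Thus in a small cube about $x_1$, the function $v$ and the manifold $\Gamma$
satisfy the hypotheses of the Lemma, with $q$ in place of $p$. By Step~2, $v$
is bounded near $x_1$, and this contradicts (i).

Therefore $G_0+\R e_i=G_0$ for all $i$, that is, $G_0=\R^n$. By Step~1, this
proves the Lemma.
\gap
{\bf Lemma 4.}
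{\em Let $K$ be a relatively closed subset of a cube $Q$, $\overline Q\subset
D$. Let $u$ be bounded and separately continuous in $Q$. Suppose that in
$Q\setminus K$ either $u$ is harmonic, or $u$ is continuous, belongs to
$W^{1,q}_{\mathrm{loc}}$ for all $q<\infty$, and $Lu\in L^\infty(Q\setminus K)$
for an elliptic $L$. Suppose that for some $M$ and some dense subset $E$ of $K$,
\begin{equation}\label{lip}
|u(z)-u(x)|\leq M|z-x|,\qquad x\in E,\quad z\in X(x)\cap Q.
\end{equation}
Then $u$ is continuous in $Q$, and the function
$$g(y)=\frac1{\rho(y)}\osc_{B(y,\rho(y)/2)}u,\qquad\rho(y)=\dist(y,K)>0,$$
is bounded near every point of $K$.}
\gap
{\em Proof. Step 1. Rescaling.} Suppose that $g$ is unbounded near a point of
$K$. Let $B$ be a ball about this point whose double lies in $Q$, and let
$d=\dist(\cdot,\partial B)$. The numbers
$$\sup_{y\in B\setminus K}d(y)\,g(y)\min(1,j\rho(y))$$
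are finite, because $u$ is bounded, and they tend to infinity with $j$. Choose
$y_j$ where at least half of the supremum is attained, and put $r_j=\rho(y_j)$,
$g_j=g(y_j)$. Then $g_j\to\infty$. Since $r_jg_j$ is bounded, also
$d(y_j)/r_j\to\infty$. If $y\notin K$ and $|y-y_j|\leq d(y_j)/2$, then
$$g(y)\leq4g_j\max(1,r_j/\rho(y)).$$
Let $K_j$ and $E_j$ be the images of $K$ and $E$ under $y\mapsto(y-y_j)/r_j$.
Put $\rho_j=\dist(\cdot,K_j)$ and
$$v_j(z)=\frac{u(y_j+r_jz)-u(y_j)}{r_jg_j}.$$
Then $\rho_j(0)=1$, $v_j(0)=0$, and the oscillation of $v_j$ in $B(0,1/2)$
equals $1$. On any fixed bounded set, for large $j$, we have
\begin{equation}\label{osc}
\osc_{B(z,\rho_j(z)/2)}v_j\leq4\max(1,\rho_j(z)),\qquad z\notin K_j,
\end{equation}
and
\begin{equation}\label{lipj}
|v_j(z)-v_j(x)|\leq(M/g_j)|z-x|,\qquad x\in E_j,\quad z\in X(x).
\end{equation}
\gap
{\em Step 2. A bound for $v_j$.} We show that for $y,z$ in a fixed bounded set
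and large $j$,
\begin{equation}\label{chain}
|v_j(z)-v_j(y)|\leq C(1+|z-y|)\quad\mbox{if}\quad1/2\leq\rho_j(y)\leq2,
\end{equation}
where $C$ depends only on $n$. Put $\eta=1/(20n)$.

First, if $\rho_j(\zeta)\leq\eta$, there is $x\in E_j$ such that
\begin{equation}\label{jump}
|x-\zeta|\leq2\eta,\qquad|v_j(x)-v_j(\zeta)|\leq C.
\end{equation}
Indeed, the union of $E_j$ with the complement of $K_j$ is dense. By Lemma~1 it
contains points $\zeta'$ arbitrarily close to $\zeta$ with
$|v_j(\zeta')-v_j(\zeta)|<1$. If $\zeta'\in E_j$, we are done. Otherwise put
$r=\rho_j(\zeta')$. One of the coordinate lines through a point of $K_j$
nearest to $\zeta'$ passes within distance $r\sqrt{1-1/n}$ of $\zeta'$. So for
$x\in E_j$ close to that point, $X(x)$ contains a point $\zeta''$ with
$|\zeta''-\zeta'|<r(1-1/(2n))$. On the segment $[\zeta',\zeta'']$ we have
$\rho_j\geq r/(2n)$. Now a bounded number of applications of (\ref{osc}),
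followed by (\ref{lipj}), gives (\ref{jump}).

We travel from $z$ towards $y$ in $n$ moves. In the $i$-th move we go parallel
to $e_i$ until the $i$-th coordinate equals that of $y$. As long as
$\rho_j>\eta$, we take steps of length $\rho_j/4$, the last one possibly
shorter. By (\ref{osc}), $v_j$ changes by at most $C(1+|z-y|)$ along this part
of the way. If we reach a point $\zeta$ with $\rho_j(\zeta)\leq\eta$, we pass
to the point $x$ in (\ref{jump}) and finish the move along $x+\R e_i$, using
(\ref{lipj}). After $n$ moves we are within $2n\eta<1/4$ of $y$. One more
application of (\ref{osc}) proves (\ref{chain}).
\gap
{\em Step 3. The limit.} Pass to a subsequence such that $y_j\to y_\infty$ and
$K_j\to K'$. By (\ref{chain}) with $y=0$, the $v_j$ are locally uniformly
bounded. In the first order case,
$\sum A_i(y_j+r_jz)\partial_iv_j=O(1/g_j)$ almost everywhere outside $K_j$, so
(\ref{cz}) applies. Thus in both cases we may assume that $v_j\to v$ locally
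uniformly outside $K'$. Here $L_0v=0$, where $L_0=\Delta$ or
$L_0=\sum A_i(y_\infty)\partial_i$. We have $|v(z)|\leq C(1+|z|)$, and $v$ is
not constant in $B(0,1)$. By (\ref{lipj}), the pair $K',v$ satisfies
(\ref{exact}).

Let $G_0$ be the component of $G$ containing $B(0,1)$. Let $I\neq\emptyset$ be
the set of $i$ for which $\partial_iv\not\equiv0$ in $G_0$. For $i\in I$ we
apply Lemma~2 with $\Phi=|\partial_iv|^2$. Since $v$ is locally bounded, the
second alternative is impossible. So $G_0$ is invariant under translations in
the directions $e_i$, $i\in I$, while the derivatives of $v$ in the other
coordinate directions vanish in $G_0$. It follows that $v$ coincides in $G_0$
with a solution in $\R^n$ of at most linear growth. Hence $v$ is affine in
$G_0$.

Fix $i\in I$, so that $\partial_iv$ is a non-zero constant in $G_0$. By
(\ref{exact}), the tube $B(0,1)+\R e_i$ does not meet $K'$. Take $x\in K'$ with
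$|x|=1$. The line $x+\R e_i$ lies in the closure of the tube. A point of this
line outside $K'$ would belong to $G_0$, and (\ref{exact}) would give
$\partial_iv=0$ there. So the line lies in $K'$, and $\dist(te_i,K')=1$ for
all $t$.

Take $x_j\in E_j$ with $x_j\to x$. For fixed $t$ and large $j$, (\ref{chain})
gives
$$|v_j(te_i)-v_j(x_j+te_i)|\leq3C,\qquad|v_j(x_j)|\leq3C,$$
while $v_j(x_j+te_i)-v_j(x_j)\to0$ by (\ref{lipj}). Therefore
$|v(te_i)|\leq6C$ for all real $t$. This contradicts $\partial_iv\neq0$, and
proves the statement about $g$.
\gap
{\em Step 4. Continuity.} Let $Q'$ be a small cube about a point of $K$ in
which $g$ is bounded. By (\ref{cz}) with $q=2n$ and Morrey's inequality, or by
the gradient estimate in the harmonic case,
$$|u(z)-u(y)|\leq C\rho(y)^{1/2}|z-y|^{1/2},\qquad
y\in Q'\setminus K,\quad|z-y|\leq\rho(y)/4.$$
If a segment $[y,y+te_i]\subset Q'$ does not meet $K$, we traverse it in steps
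of length $\rho/4$, the last one possibly shorter, and obtain
\begin{equation}\label{hold}
|u(y+te_i)-u(y)|\leq C|t|^{1/2}.
\end{equation}
If the segment meets $K$, then it has arbitrarily close translates that meet
$E$, and for these (\ref{hold}) follows from (\ref{lip}). So for fixed $i$ and
$t$, (\ref{hold}) holds for a dense set of $y\in Q'\cap(Q'-te_i)$. By Lemma~1
it holds for all these $y$. Thus $u$ is continuous, and the Lemma is proved.
\gap
{\em Proof of Theorem 2.} Let $D\setminus K$ be the largest open set in which
$u$ is continuous and belongs to $W^{1,q}_{\mathrm{loc}}$ for all $q<\infty$.
In this set the pointwise and the weak derivatives agree almost everywhere.
Suppose that $K\neq\emptyset$. For a positive integer $M$, let $E_M$ be the set
of $x\in K$ such that $\dist(x,\partial D)>1/M$ and
\begin{equation}\label{EM}
|u(x+te_i)-u(x)|\leq M|t|,\qquad|t|\leq1/M,\quad1\leq i\leq n.
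\end{equation}
These sets cover $K$. By Baire's theorem there are $M$ and a cube $Q$ of side
less than $1/M$, with $\overline Q\subset D$, such that $E_M\cap Q$ is dense in
$K\cap Q\neq\emptyset$.

By Lemma 4, $u$ is continuous in $Q$. So (\ref{lip}) holds for all
$x\in K\cap Q$, and $|\partial_iu|\leq M$ on $K\cap Q$. Fix $x_0\in K\cap Q$.
For $y\notin K$ near $x_0$, the bound for $g$ and (\ref{cz}), applied to
$u-u(y)$, give
$$\int_{B(y,\rho(y)/4)}|\nabla u|^q\leq C_q\,\rho(y)^n.$$
Summing over a Whitney covering, we see that the pointwise derivatives of $u$
belong to all $L^q$, $q<\infty$, in a fixed neighborhood of $x_0$. An
everywhere differentiable function of one variable with integrable derivative
is absolutely continuous \cite[Theorem 7.21]{Ru}. So in this neighborhood $u$
is absolutely continuous on almost all coordinate lines, and belongs to
$W^{1,q}$ for all $q<\infty$. This contradicts $x_0\in K$.
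\gap
{\em Proof of Theorem 1.} Let $D\setminus K$ be the largest open set in which
$u$ is harmonic, and suppose that $K\neq\emptyset$. Define $E_M$ as before,
adding to (\ref{EM}) the conditions $|u(x)|\leq M$ and
\begin{equation}\label{second}
|u(x+te_i)+u(x-te_i)-2u(x)|\leq Mt^2.
\end{equation}
In case (b) add also the conditions $|\partial_ju(x+te_i)|\leq M$. These sets
again cover $K$, and we choose $M$ and $Q$ in the same way.

Since $u$ and $\nabla u$ are continuous outside $K$, the bounds on
$X(E_M\cap Q)$ extend to $X(K\cap Q)\cap(Q\setminus K)$. So Lemma~3 applies.
After replacing $Q$ by a smaller cube that meets $K$, the function $u$ is
bounded on the dense set $(Q\setminus K)\cup(E_M\cap Q)$. By Lemma~1 it is
bounded in $Q$, and by Lemma~4 it is continuous there. Hence (\ref{second})
holds for all $x\in K\cap Q$ and small $t$.

It follows that both functions $f=M|x|^2\pm u$ satisfy
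$$\liminf_{t\to0}\,t^{-2}\sum_{i=1}^n\bigl(f(x+te_i)+f(x-te_i)-2f(x)\bigr)
\geq nM>0$$
at every point of $Q$. So $f-h$ has no local maximum when $h$ is harmonic,
and $f$ is subharmonic. Thus the distribution $\Delta u$ is a bounded function
in $Q$, and $u\in W^{2,q}_{\mathrm{loc}}(Q)$ for all $q<\infty$. Then the weak
derivatives $\partial_i^2u$ agree with the pointwise ones almost everywhere.
So $\Delta u=0$ in $Q$, contrary to $K\cap Q\neq\emptyset$. Theorem~1 is proved.
\gap
{\em Corollary.} Let $P=\sum_{|\alpha|=k}A_\alpha(x)\partial^\alpha$ have
continuous matrix coefficients, and let $\sum A_\alpha(x)\xi^\alpha$ be
injective for real $\xi\neq0$. Suppose that $u\in C^{k-1}(D)$ has partial
derivatives of order $k$ at every point, and that $Pu$, computed with any fixed
order of differentiation, belongs to $L^\infty_{\mathrm{loc}}$. Then
$u\in W^{k,q}_{\mathrm{loc}}$ for all $q<\infty$.

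Indeed, consider the vector with components $U_\beta=\partial^\beta u$,
$|\beta|=k-1$. Write $Pu$ in terms of its first derivatives, and adjoin the
expressions $\partial_iU_{\gamma+e_j}-\partial_jU_{\gamma+e_i}$,
$|\gamma|=k-2$. The resulting first order operator is elliptic, because the
symbols of the adjoined expressions annihilate only vectors of the form
$(\xi^\beta c)$. In the proof of Theorem~2 the bound for $Lu$ is used only
outside $K$, and there the adjoined expressions vanish almost everywhere.

The coefficients may depend continuously on the derivatives of $u$ of order
less than $k$, so the Corollary covers quasilinear systems.
\gap
{\em Remark 1.} In the plane, a continuous vector field whose partial
derivatives exist everywhere, and whose pointwise divergence is zero, has zero
divergence as a distribution \cite{C}. In $\R^3$ this is false. So without
ellipticity a continuous pointwise solution need not be a weak solution.

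Let $K\subset[0,1]^3$ be the product of three copies of the Cantor set with
ratio $\lambda=2/5$. Its $k$-th generation consists of $8^k$ cubes
$T([0,1]^3)$, where $T(x)=\lambda^kx+b$. Take a smooth function $\psi$ with
integral $1$, supported in $(2/5,3/5)^3$, and put
$\psi_T=\lambda^{-3k}\psi\circ T^{-1}$. The set $X(K)$ consists of the points
with at least two coordinates in the Cantor set. Changing one coordinate at a
time, we see that $\psi$ and the eight $\psi_T$ of the first generation are
supported in one component of $(0,1)^3\setminus X(K)$. So there is a smooth
field $Y$ with compact support in this component such that
$\dv Y=\frac18\sum\psi_T-\psi$. Put
$$u=\sum_{k=0}^\infty(8\lambda^2)^{-k}\sum_TY\circ T^{-1},$$
where the inner sum is over the $k$-th generation. Since $8\lambda^2>1$, the
field $u$ is continuous. It is smooth outside $K$ and vanishes on $X(K)$, so
its partial derivatives on $K$ exist and are zero. As a distribution,
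$\dv u=\mu-\psi$, where $\mu$ is a probability measure on $K$. But outside the
support of $\psi$, the pointwise divergence is zero at every point.
\gap
{\em Remark 2.} Suppose that $L$ has constant coefficients and that its smooth
solutions have harmonic components, as is the case for the Dirac,
Cauchy--Fueter and Moisil--Teodorescu systems. Then for the equation $Lu=0$,
local boundedness in Theorem~2 can be replaced by $u\in L^p_{\mathrm{loc}}$,
$p>1$. One applies Lemma~3 to each component, as in the proof of Theorem~1.
\gap
{\em Remark 3.} The proof does not reach the endpoints $p=1$ in (a) and
$p=n/(n+1)$ in (b), because the maximal theorem in Lemma~3 requires $q<p$. For
$n\geq3$ we leave these two cases open.

\begin{thebibliography}{99}
\bibitem{C} P. J. Cohen, On Green's theorem, Proc. Amer. Math. Soc. 10 (1959),
109--112.
\bibitem{E} A. Eremenko, A problem of Stanis\l{}aw Saks, arXiv preprint,
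November 2019.
\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
Acta Math. 129 (1972), 137--193.
\bibitem{GM} J. D. Gray and S. A. Morris, When is a function that satisfies the
Cauchy--Riemann equations analytic? Amer. Math. Monthly 85 (1978), 246--256.
\bibitem{SB} R. D. Mauldin (ed.), The Scottish Book, 2nd ed., Birkh\"auser,
2015.
\bibitem{R} N. V. Rao, A note on Tolstov's theorem on harmonic functions in the
plane, Math. Scand. 78 (1996), 178--182.
\bibitem{Ru} W. Rudin, Real and complex analysis, 3rd ed., McGraw-Hill, 1987.
\bibitem{Sa} S. Saks, Theory of the integral, 2nd ed., Warszawa--Lw\'ow, 1937.
\bibitem{Sie} W. Sierpi\'nski, Sur une propri\'et\'e de fonctions de deux
variables r\'eelles, continues par rapport \`a chacune de variables, Publ.
Math. Univ. Belgrade 1 (1932), 125--128.
\bibitem{Si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial
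Differential Equations 5 (1997), 391--407.
\bibitem{Te} D. S. Telyakovskii, A sufficient condition for the harmonicity of
a function of two variables satisfying the Laplace difference equation, Trudy
Inst. Mat. Mekh. UrO RAN 22 (2016), no. 4 (Russian).
\bibitem{T} G. P. Tolstov, On bounded functions satisfying Laplace's equation,
Mat. Sbornik 29(71) (1951), 559--564 (Russian).
\end{thebibliography}
\end{document}
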